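\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\ZG}{\mathrm{Z}_{\G}}
\newcommand{\rb}{\mathrm{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the connectivity and degeneracy bounds
for the Gaussian rank of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
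The Gaussian rank of a graph is the least sample size at which every generic
sample has a maximum likelihood estimate in the associated graphical Gaussian
model. Ben-David proved that it is at least one plus the subgraph connectivity
number and at most one plus the degeneracy number. The lower bound rests on a
theorem of Lov\'asz, Saks and Schrijver about orthogonal representations. We
give a short proof of both bounds that uses only linear algebra and continuity.
The representations are obtained by a single induction, in which small
perturbations spread general position along the edges of the graph.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a graphical Gaussian model the maximum likelihood estimator (MLE) of the
covariance matrix may exist with far fewer observations than variables. The
question of how many are needed goes back to Dempster \cite{D72} and Lauritzen.
We consider the version formulated by Ben-David \cite{BD14}, who calls $n$
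observations \emph{generic} when no principal minor of order $n$ of their
sample covariance matrix vanishes.

\medskip
\noindent\textbf{Problem.} Given a graph $\G$, find the least positive integer
$n$ such that, in the model of $\G$, the MLE exists for every generic sample of
size $n$.
\medskip

This integer is the \emph{Gaussian rank} $\rb(\G)$. If existence is required
only with probability one, the answer is the \emph{maximum likelihood
threshold}, which is at most $\rb(\G)$. The following results form the
background to this paper.
\begin{itemize}
\item[(R1)] \cite{Buhl93} The threshold is at least the clique number and at
most one plus the treewidth.
\item[(R2)] \cite{GS14} The threshold is at most one plus the degeneracy
number.
\item[(R3)] \cite{B21,BGT23} The obstructions to the existence of the MLE are
the non-zero positive semidefinite matrices that are supported on the graph and
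annihilate the data.
\item[(R4)] \cite{L89,L00} The vertices of an $(m-d)$-connected graph on $m>d$
vertices can be assigned vectors in general position in $\R^d$ so that
non-adjacent vertices receive orthogonal vectors. A second proof is given in
\cite{GT23}.
\end{itemize}
Our purpose is to give a simpler proof of the main theorem of \cite{BD14}. In
its statement $\kappa^*$ is the subgraph connectivity number and $\delta^*$ is
the degeneracy number.

\begin{Theorem}[Ben-David]\label{thm:main}
Every graph $\G$ satisfies
\[
\kappa^*(\G)+1\le \rb(\G)\le \delta^*(\G)+1.
\]
\end{Theorem}

In \cite{BD14} the upper bound comes from extension lemmas for semidefinite
matrices and a study of vertex deletion. The lower bound is deduced from (R4),
which is quoted and contains most of the difficulty. Both proofs of (R4) cited
above choose the vectors one after another and show that the outcome is
essentially independent of the order of the vertices. This takes a double
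induction on exchanges in the order. It also takes a way of comparing outcomes:
mutual absolute continuity of measures in \cite{L89,L00}, and density in
semi-algebraic sets in \cite{GT23}.

The new step here is Lemma~\ref{lem:key}, which replaces that whole argument.
It says that a representation in general position except at one vertex can be
perturbed into general position. This statement can serve as its own induction
hypothesis, so no orders have to be compared, and no measure theory or algebraic
geometry is needed.

The other ingredients are known, and we prove them for completeness. The idea
that adjacent vertices do not constrain each other, and that this can be
exploited along paths, is due to Lov\'asz, Saks and Schrijver \cite{L89}.
Approximation statements related to our lemma appear in
\cite[Chapter 10]{L19} and \cite{CGT23,GT23}, where they rely on (R4) or on its
proof. The passage from a representation to a sample is Gale duality, used in
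this way by Ben-David and, in rigidity theory, by Alfakih \cite{A14}. Our proof
of the upper bound is a standard argument about stresses; compare \cite{GS14}
and \cite[Section 2.2]{B21}.

Section~\ref{sec:pre} fixes the notation, and Section~\ref{sec:grank} proves
the criterion (R3). Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:app} records some consequences.

\section{Preliminaries}\label{sec:pre}

\subsection{Graphs and graph parameters}
Graphs are finite and simple, and $\G$ has vertex set $V=\{1,\ldots,p\}$. We
write $\G[W]$ for the subgraph induced by $W\subseteq V$, and $\G-v$ for
$\G[V\setminus\{v\}]$. A \emph{non-neighbor} of $v$ is a vertex other than $v$
that is not adjacent to $v$.

Let $\delta(\G)$ be the minimum degree, and let $\kappa(\G)$ be the least number
of vertices whose removal leaves a disconnected graph or a single vertex. Then
\[
\delta^*(\G)=\max_{\Hc}\delta(\Hc),\qquad \kappa^*(\G)=\max_{\Hc}\kappa(\Hc),
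\]
where $\Hc$ runs over the non-empty subgraphs of $\G$. Both numbers are at most
$p-1$.

\subsection{Vectors in general position}\label{sub:gp}
A finite family of vectors in $\R^d$ is in \emph{general position} if every
subfamily with at most $d$ members is linearly independent. We identify a family
with the matrix that has its members as columns. General position passes to
subfamilies and survives all sufficiently small perturbations. A family in
general position can always be enlarged: add a vector outside the finitely many
subspaces spanned by fewer than $d$ of its members.

\subsection{The maximum likelihood problem}
Let $\ZG$ be the space of real symmetric $p\times p$ matrices whose $(v,w)$
entry is zero whenever $v$ and $w$ are distinct and non-adjacent. The model of
$\G$ consists of the distributions $\mathcal{N}_p(0,K^{-1})$ with $K\in\ZG$
positive definite.

We write a sample of size $n$, where $1\le n\le p$, as the rows of a matrix
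$X\in\R^{n\times p}$. Its covariance matrix is $\Sc=X^\top X/n$. The principal
minors of order $n$ of $X^\top X$ are the squares of the maximal minors of $X$.
Hence \emph{the sample is generic exactly when the columns of $X$ are in general
position in $\R^n$}. Up to an additive constant the log-likelihood is
$-\frac n2 f(K)$, where
\[
f(K)=\tr(K\Sc)-\log\det K\qquad (K\in\ZG,\ K\succ0).
\]
Thus the MLE exists exactly when $f$ attains a minimum.

\section{The Gaussian rank of a graph}\label{sec:grank}

Call $\Omega\in\ZG$ an \emph{obstruction} for $X$ if $\Omega\ne0$,
$\Omega\succeq0$ and $X\Omega=0$. By the following known criterion (see
\cite[Theorem 2.1]{BGT23}), $\rb(\G)$ is the least $n$ for which no generic
sample of size $n$ has an obstruction.

\begin{Proposition}\label{prop:alt}
The MLE exists if and only if $X$ has no obstruction.
\end{Proposition}

\begin{proof}
If $\Omega$ is an obstruction, then
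$f(I+t\Omega)=\tr\Sc-\log\det(I+t\Omega)\to-\infty$ as $t\to\infty$.

If there is none, then $n\tr(K\Sc)=\|XK^{1/2}\|_F^2>0$ for every non-zero
$K\succeq0$ in $\ZG$. Those $K$ of trace one form a compact set, so
$\tr(K\Sc)\ge c\tr K$ for some constant $c>0$. Therefore
$f(K)\ge\sum_i(c\lambda_i-\log\lambda_i)$, where the $\lambda_i$ are the
eigenvalues of $K$. The function $c\lambda-\log\lambda$ is bounded below and
tends to $+\infty$ at both ends of $(0,\infty)$. So the set
$\{K: f(K)\le f(I)\}$ is compact, and $f$ attains a minimum.
\end{proof}

\begin{Remark}
In \cite{BD14} the rank is also described by asking for a matrix $P\succ0$ that
agrees with $\Sc$ on the diagonal and the edges. We do not use this description,
but it is equivalent. If $K$ minimizes $f$, the first-order conditions say that
$P=K^{-1}$ is such a matrix. Conversely, such a $P$ gives
$\tr(\Omega\Sc)=\tr(\Omega P)>0$ for every non-zero $\Omega\succeq0$ in $\ZG$,
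so there is no obstruction.
\end{Remark}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The upper bound: \texorpdfstring{$\rb(\G)\le\delta^*(\G)+1$}{degeneracy}}

\begin{proof}
Let $X$ be a generic sample of size $n=\delta^*(\G)+1$, and suppose that it has
an obstruction $\Omega$. Let $W\ne\emptyset$ be the set of indices of the
non-zero columns of $\Omega$. For $v\in W$, column $v$ of $\Omega$ is a
non-trivial linear relation among the columns of $X$, so it has at least $n+1$
non-zero entries. Thus $\Omega_{w,v}\ne0$ for at least $n$ vertices $w\ne v$.
Each such $w$ is adjacent to $v$, and lies in $W$ because $\Omega$ is symmetric.
Hence $\delta(\G[W])\ge n>\delta^*(\G)$, a contradiction.
\end{proof}

\subsection{The lower bound: \texorpdfstring{$\kappa^*(\G)+1\le\rb(\G)$}{connectivity}}

Fix $d\ge1$. A \emph{representation} of a graph $\Hc$ is a family $U=(\bu_v)$ of
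vectors in $\R^d$, one for each vertex, such that $\bu_v\perp\bu_w$ whenever $v$
and $w$ are distinct and non-adjacent. Zero vectors are allowed. Omitting
$\bu_v$ gives a representation $U-v$ of $\Hc-v$. We call the vertex $v$
\emph{good} for $U$ if $U-v$ is in general position.

We consider graphs with the following property, which is inherited by induced
subgraphs:
\begin{equation}\label{eq:star}
\text{every set of more than $d$ vertices induces a connected subgraph.}
\tag{$\star$}
\end{equation}

\begin{Lemma}\label{lem:key}
Let $\Hc$ satisfy \eqref{eq:star}. Then every representation $U$ of $\Hc$ with a
good vertex is a limit of representations in general position.
\end{Lemma}

\begin{proof}
We use induction on the number $m$ of vertices.

Suppose $m\le d$, and let $v$ be good. The $m-1$ vectors of $U-v$ are
independent, and some $\bz\ne0$ is orthogonal to all of them. Replace $\bu_v$ by
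$\bu_v+t\bz$. The result is a representation, and its vectors are independent
for all but at most one value of $t$. Let $t\to0$.

Suppose $m>d$. If all vertices are good, then $U$ is in general position, since
any set of at most $d$ vertices omits some vertex. Good vertices stay good under
small perturbations. So it suffices to show that, as long as some vertex is not
good, an arbitrarily small perturbation creates a new good vertex.

As $\Hc$ is connected, it has an edge $vw$ with $v$ good and $w$ not good. The
vertex $v$ is also good for $U-w$. By induction, $U-w$ is the limit of a
sequence $U_1,U_2,\ldots$ of representations of $\Hc-w$ in general position. It
remains to put $w$ back.

Let $B$ and $B_j$ be the submatrices of $U$ and $U_j$ formed by the columns of
the non-neighbors of $w$. There are fewer than $d$ non-neighbors, since $w$
together with $d$ of them would violate \eqref{eq:star}. \emph{The vertex $v$ is
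not one of them.} So the columns of $B$ belong to $U-v$, and are therefore
independent. The columns of $B_j$ are independent as well. Project $\bu_w$ onto
their orthogonal complement:
\[
\bu_{w,j}=\bu_w-B_j(B_j^\top B_j)^{-1}B_j^\top\bu_w ,
\]
where $\bu_{w,j}=\bu_w$ if $w$ has no non-neighbors. Since $B_j\to B$, the
matrix $B^\top B$ is invertible, and $B^\top\bu_w=0$, we have
$\bu_{w,j}\to\bu_w$. Adjoining $\bu_{w,j}$ to $U_j$ thus gives representations
of $\Hc$ that converge to $U$ and for which $w$ is good.
\end{proof}

\begin{Corollary}\label{cor:rep}
Every graph satisfying \eqref{eq:star} has a representation in general position.
\end{Corollary}

\begin{proof}
Start from the empty family and add the vertices one at a time. Give each new
vertex the zero vector. That vertex is then good, and Lemma~\ref{lem:key}
restores general position.
\end{proof}

\begin{proof}[Proof of the lower bound]
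Let $1\le n\le\kappa^*(\G)$. We construct a generic sample of size $n$ that has
an obstruction. Choose a subgraph $\Hc$ with $\kappa(\Hc)\ge n$, say on the
vertices $1,\ldots,m$, and put $d=m-n\ge1$. Removing fewer than $n$ vertices
leaves $\Hc$ connected, which is \eqref{eq:star}. By Corollary~\ref{cor:rep},
$\Hc$ has a representation $U\in\R^{d\times m}$ in general position.

The null space of $U$ has dimension $n$. Let the rows of $Y\in\R^{n\times m}$ be
a basis of it. If an $n\times n$ submatrix of $Y$ were singular, some non-zero
vector of this null space would vanish in $n$ coordinates. It would be a
relation among $d$ columns of $U$, which is impossible. So the columns of $Y$
are in general position. As in Section~\ref{sub:gp}, append $p-m$ further
columns to $Y$ to get a generic sample $X\in\R^{n\times p}$, and put
\[
\Omega=\begin{pmatrix}U^\top U&0\\0&0\end{pmatrix}\in\R^{p\times p}.
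\]
This matrix is non-zero and positive semidefinite. It lies in $\ZG$, because
vertices of $\Hc$ that are non-adjacent in $\G$ are non-adjacent in $\Hc$.
Finally, $YU^\top=0$ gives $X\Omega=0$. So $\Omega$ is an obstruction for $X$.
As this holds for every $n$ with $1\le n\le\kappa^*(\G)$, we conclude that
$\rb(\G)\ge\kappa^*(\G)+1$.
\end{proof}

\section{Some applications}\label{sec:app}

\subsection{Exact values of the Gaussian rank}
As observed in \cite{BD14}, Theorem~\ref{thm:main} determines $\rb(\G)$ whenever
$\kappa^*(\G)=\delta^*(\G)$. Both parameters equal $2$ for cycles and for grids
with at least two rows and two columns, so these graphs have Gaussian rank $3$.
Planar graphs have $\delta^*\le5$, and hence Gaussian rank at most $6$. The
icosahedron, being $5$-connected, attains this value.

\subsection{Orthogonal representations}
For a graph on $m>d$ vertices, \eqref{eq:star} says precisely that the graph is
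$(m-d)$-connected. Corollary~\ref{cor:rep} is therefore (R4), the difficult
direction of the Lov\'asz--Saks--Schrijver theorem, in full. Vectors in general
position are non-zero, so rescaling them gives the version with unit vectors
that is quoted in \cite{BD14}.

\end{document}
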